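# Exact destructive interference in the tunneling of interacting spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Destructive interference in spin tunneling is usually derived semiclassically, from paths related by symmetry. We prove that it occurs in interacting clusters of any size, geometry and spin whose bilinear couplings are unfrustrated and dominated by a common easy axis. In every transverse field the two lowest levels stay separated from all others, and so define an exact complex tunneling amplitude. For a ferromagnet of total spin $S$ this amplitude has winding number $2S$, which forces it to vanish at certain fields. For a weak barrier there are exactly $2S$ zeros on the hard axis. We apply the results to clusters with an $m$-fold axis and to weathervane loops of the kagome antiferromagnet.

---

Tunneling between two orientations of a spin system can be switched off by interference. Von Delft and Henley [1] and Loss, DiVincenzo and Grinstein [2] traced this to the topological phases of symmetry-related paths. Garg [3] found that a hard-axis field produces $2s$ such zeros for a biaxial spin $s$. Field-tuned zeros have since been seen in molecules and atomic chains [4].

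This Letter establishes the effect for interacting spins, with no semiclassical limit and no symmetry between paths. The main step is a nondegeneracy theorem for the *first excited* level, valid even with a sign problem. It makes the two-level description of tunneling exact at all transverse fields. We then count the zeros of the tunneling amplitude, first in the transverse plane and then on the hard axis.

For one biaxial spin the zeros are known exactly [5]. For many spins, exact results cover free-fermion chains (see [7]) and special factorizing fields [8]. Other clusters have been treated numerically, in mean-field theory [7], or at lowest perturbative order [9]. The last of these works suggested that $N$ spins $\frac12$ have $N$ crossings in any geometry. Bruno's sum rule [6] fixes the total index of the degeneracies in three-dimensional field space, but not how many levels meet. Recent Lee–Yang theorems [11,12] give a gap proportional to the longitudinal field. They therefore confine ground-state degeneracies to the transverse plane, where their bound is zero. Our results concern that plane.

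*The tunneling amplitude:* Consider finitely many spins $s_j$, with $S=\sum_j s_j\ge1$, and

$$
\mathcal H=-\sum_{j\le j'}\left(J_{jj'}S_j^zS_{j'}^z+\mathbf S_j^\perp\!\cdot K_{jj'}\mathbf S_{j'}^\perp\right)-\sum_j(\mathbf b_j+G_j\mathbf h)\cdot\mathbf S_j^\perp ,\qquad \|K_{jj'}\|\le J_{jj'} . \tag{1}
$$

Here $\mathbf S^\perp=(S^x,S^y)$, the $\mathbf b_j$ are arbitrary transverse fields, and $\mathbf h\in\mathbb R^2$ is the applied field. The $K_{jj'}$ and $G_j$ are real $2\times2$ matrices, with $K_{jj}$ symmetric and $G_j$ invertible, and $\|\cdot\|$ is the operator norm.

A ferromagnet in a uniform field has $G_j=1$. A bipartite easy-axis antiferromagnet takes the form (1) after one sublattice is rotated by $\pi$ about $x$, which gives $G_j=\mathrm{diag}(1,-1)$ on that sublattice.

Write each spin as a sum of $2s_j$ constituents of spin $\frac12$. Up to a constant, this gives a Hamiltonian of the form (1) for $N=2S$ constituents, labeled $k,l$. The physical states are those symmetric within each site.

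Call a pair *strict* if $\|K\|<J$. We assume that the strict pairs connect all constituents. This holds, for example, if the strict bonds between different sites connect the cluster.

The antiunitary map $\Theta$, defined in the $S^z$ basis by $(\Theta\psi)_\sigma=\overline{\psi_{-\sigma}}$, reverses $S^z$, preserves $\mathbf S^\perp$, and commutes with $\mathcal H$. It exchanges the two wells. Let $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ be the fully polarized states, and let $E_0\le E_1\le\dots$ be the levels, with multiplicity. We prove the following.

**(A)** For every $\mathbf h$, $E_1<E_2$.

**(B)** The lowest doublet contains exactly one unit vector $|+\rangle$ that is orthogonal to $|-\rangle=\Theta|+\rangle$ and satisfies $\langle{\Uparrow}|+\rangle>|\langle{\Uparrow}|-\rangle|$. The amplitude $t(\mathbf h)=\langle-|\mathcal H|+\rangle$ is real-analytic, and $E_1-E_0=2|t|$. On all large circles $t$ is nonzero, with winding number

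$$
w=2\sum_j s_j\,\operatorname{sgn}\det G_j . \tag{2}
$$

In a uniform field, $w=2S$ for a ferromagnet and $w=2(S_A-S_B)$ for a ferrimagnet with sublattice spins $S_A,S_B$.

If $w\ne0$, then $t$ must vanish somewhere. If its zeros are isolated, their indices add up to $w$. If they are all conical, at least $|w|$ of them are distinct. Since

$$
\langle-|e^{-\tau\mathcal H}|+\rangle=-e^{-\tau(E_0+E_1)/2}\;t\,\frac{\sinh\tau|t|}{|t|}, \tag{3}
$$

tunneling at a zero of $t$ is absent for all real and imaginary times.

*Geometry of the nodal surface:* Represent a vector $\psi$ by its overlap with coherent states on the equator,

$$
F_\psi(\phi)=\sum_{\sigma\in\{\pm1\}^N}\psi_\sigma\,e^{-\frac i2\sum_k\sigma_k\phi_k}.
$$

Call $\psi$ *real* if $\Theta\psi=\psi$, which means that $F_\psi$ is real for real $\phi$. With $\mathbf n_k=(\cos\phi_k,-\sin\phi_k)$ and $\mathbf n_k'=d\mathbf n_k/d\phi_k$, the spin operators become

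$$
S_k^z=i\partial_{\phi_k},\qquad \mathbf S_k^\perp=\tfrac12\mathbf n_k+\mathbf n_k'\partial_{\phi_k}.
$$

Hence

$$
\mathcal H=\sum_{k<l}a_{kl}(\phi)\,\partial_{\phi_k}\partial_{\phi_l}+\text{lower derivatives},\qquad a_{kl}=J_{kl}-\mathbf n_k'\cdot K_{kl}\mathbf n_l' . \tag{4}
$$

All $a_{kl}$ are nonnegative, and those of strict pairs are positive.

Around any real point $p$, use the chart $x_k=\tan\frac12(\phi_k-p_k)$. Then $f=F_\psi/\prod_k\cos\frac12(\phi_k-p_k)$ is a polynomial of degree at most one in each $x_k$. On $f$, the operator $\mathcal H$ again has the form (4), with $\partial_k=\partial/\partial x_k$ and leading coefficients $a_{kl}(p)/4$ at $x=0$. The value $f(i,\dots,i)$ is a nonzero multiple of $\langle{\Uparrow}|\psi\rangle$.

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane $\mathbb H$. We call $\psi$ stable if $f$ is. This does not depend on $p$, since in every chart $\mathbb H$ corresponds to the unit disk in the variable $e^{i\phi_k}$. We use three known facts:

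- **(F1)** Under the inequality in (1), $e^{-\tau\mathcal H}$ maps stable vectors to stable vectors for $\tau\ge0$. This is the Suzuki–Fisher theorem [10]; in this form it is Fact 3 of [12a] combined with Lemma 1 of [11].
- **(F2)** A nonzero limit of stable polynomials is stable (Hurwitz).
- **(F3)** The nonzero coefficients of a real homogeneous stable polynomial all have the same sign [13].

The following consequence is needed twice.

**Lemma.** Let $q$ be a real, homogeneous, stable polynomial, of degree at most one in each of $x_1,\dots,x_N$ and possibly one further variable $x_0$. Suppose that $q$ depends on each of $x_1,\dots,x_N$, and that $\sum_{1\le k<l}a_{kl}(p)\partial_k\partial_lq=0$. Then $\partial_k\partial_lq=0$ for all $k,l\ge1$.

*Proof.* By (F3), $\partial_k\partial_lq=0$ on each strict pair. For such a pair, $q=Ax_k+Bx_l+C$, where $A,B,C$ involve only the other variables and $A,B\ne0$. Scaling $x_k$ and $x_l$ to infinity shows that $Ax_k+Bx_l$ is stable.

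On $\mathbb H^2$ the ratio $-x_l/x_k$ takes every value outside $[0,\infty)$. So $A/B$ is real when its variables lie in $\mathbb H$, and it is constant by the open mapping theorem. Thus $\partial_kq$ is a nonzero multiple of $\partial_lq$. By connectedness this holds for all $k,l\ge1$, and then $\partial_k\partial_lq\propto\partial_k^2q=0$. ∎

In the chart $p=0$ the monomials form a basis of real stable vectors. One of them has a nonzero projection on the ground space. That projection is the limit of $e^{-\tau(\mathcal H-E_0)}$ applied to the monomial, so by (F1) and (F2) it is a real stable ground state. Call it $\psi_0$ after normalization, and write $F=F_{\psi_0}$.

Let $Z$ be the real zero set of $F$. It is compact modulo $2\pi$, and nonempty because $F$ is antiperiodic. Center the chart at a point of $Z$ where the order of vanishing $\nu$ is *largest*, and let $q$ be the part of $f$ of degree $\nu$. It is stable, being the limit of $\epsilon^{-\nu}f(\epsilon x)$. The terms of degree $\nu-2$ in $\mathcal Hf=E_0f$ give $\sum a_{kl}(p)\partial_k\partial_lq=0$.

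Suppose that $q$ does not contain some $x_k$. Then $\partial_kf$ vanishes to order at least $\nu$; let $r$ be its part of degree $\nu$. Scaling every variable except $x_k$ shows that $q+x_kr$ is stable, so $\operatorname{Im}(r/q)\le0$ on $\mathbb H^{N-1}$. But $r/q$ is real at $(i,\dots,i)$, so it is a real constant $c$.

With $\theta=\frac12(\phi_k-p_k)$, it follows that

$$
F=(\cos\theta+c\sin\theta)\,q+(\text{order}\ge\nu+1\text{ in the other variables}).
$$

Where $\cos\theta+c\sin\theta=0$, $F$ vanishes to order at least $\nu+1$. This contradicts the choice of $\nu$.

So $q$ contains every variable, and the Lemma gives $\nu=1$. Every point of $Z$ therefore has the largest order, and the argument applies at each of them. Using (F3), we conclude:

$$
\text{at each point of }Z\text{, all }\partial F/\partial\phi_k\text{ are nonzero and have the same sign.} \tag{5}
$$

*Isolation of the doublet:* Let $f$ still denote the polynomial of $\psi_0$, and let $g$ denote that of a real vector $\chi$. Define

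$$
\mathcal C=\{\chi\text{ real}:\ \operatorname{Im}(g/f)\ge0\text{ on }\mathbb H^N\}.
$$

This is the cone of interlacers known from hyperbolic polynomials [14]. Ratios of generating polynomials also underlie the gap bound of [12a].

The cone is closed, convex and independent of the chart. By the open mapping theorem, $\mathcal C\cap(-\mathcal C)=\mathbb R\psi_0$. Moreover, $\chi\in\mathcal C$ exactly when $\chi+\zeta\psi_0$ is stable for all $\zeta\in\mathbb H$. So (F1) implies $e^{-\tau\mathcal H}\mathcal C\subset\mathcal C$.

With $D=\sum_k\partial_{\phi_k}$, we have

$$
\chi\in\mathcal C\iff F_\chi\,DF\le0\ \text{ on }Z. \tag{6}
$$

For the forward direction, evaluate $F_\chi/F$ at $\phi_k=p_k+i\epsilon$, with $p\in Z$ and $\epsilon\downarrow0$.

For the converse, choose a chart in which $f$ has degree $N$. Restrict to a line $x=\xi+ze$, with $\xi$ real and all $e_k>0$. By stability and (5), $f$ has $N$ simple real zeros $z_n$ on this line. Therefore $g/f=c+\sum_nr_n/(z-z_n)$, with $c$ real and all $r_n\le0$. The imaginary part is nonnegative at $z=i$, and every point of $\mathbb H^N$ arises in this way.

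By compactness of $Z$, any vector for which (6) is strict lies in the interior of $\mathcal C$. One such vector is $\chi=iS^z_{\rm tot}\psi_0$, for which $F_\chi=-DF$.

Let $W$ be the space of real eigenvectors with eigenvalue $E_1$ that are orthogonal to $\psi_0$; we allow $E_1=E_0$. Given $\chi\in\mathcal C$, subtract its component along $\psi_0$, apply $e^{-\tau(\mathcal H-E_1)}$, and let $\tau\to\infty$. This shows that the projection of $\chi$ on $W$ lies in $\mathcal C$. Since $\mathcal C$ has interior points, $\mathcal C\cap W\ne\{0\}$.

We claim that a nonzero $\chi\in\mathcal C\cap W$ has $F_\chi\ne0$ everywhere on $Z$. Suppose instead that $F_\chi(p)=0$ with $p\in Z$, and center the chart at $p$. By (5), $Z$ is a smooth hypersurface, and the linear part $\ell$ of $f$ contains every variable. By (6), $g$ does not change sign on $Z$ near $p$, so $\nabla g(0)=c\nabla f(0)$ for some real $c$.

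The nonzero polynomial $g-cf$ thus has a lowest part $\tilde q$ of degree $\nu\ge2$. Scaling gives $\operatorname{Im}(\tilde q/\ell)\ge0$ on $\mathbb H^N$, and the inequality is strict because the ratio is not constant. At $x=(z,\dots,z)$ the ratio is a real multiple of $z^{\nu-1}$. Its imaginary part can be positive for all $z\in\mathbb H$ only if $\nu=2$.

Hence $q=\tilde q+x_0\ell$ is homogeneous and stable. Also, $\mathcal H(g-cf)=E_1g-cE_0f$ vanishes at $x=0$, which gives $\sum a_{kl}(p)\partial_k\partial_lq=0$. The Lemma now forces $\tilde q=0$, a contradiction. This proves the claim.

The set $(\mathcal C\cap W)\setminus\{0\}$ is therefore nonempty, open and closed in $W\setminus\{0\}$. If $\dim W\ge2$, the latter set is connected, so $W\subset\mathcal C\cap(-\mathcal C)=\mathbb R\psi_0$. That is impossible. Thus $\dim W=1$, and $E_1<E_2$ for the constituents.

Let $\psi_1$ be the unit vector in $\mathcal C\cap W$. Evaluating the nonconstant ratio $g/f$ at $(i,\dots,i)$ gives

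$$
\langle{\Uparrow}|\psi_0\rangle\ne0,\qquad \operatorname{Im}\zeta>0,\qquad \zeta\equiv\langle{\Uparrow}|\psi_1\rangle/\langle{\Uparrow}|\psi_0\rangle . \tag{7}
$$

A real vector of the doublet is therefore determined by its overlap with $|{\Uparrow}\rangle$. Permutations of constituents within a site commute with $\mathcal H$ and $\Theta$ and preserve this overlap, so they fix $\psi_0$ and $\psi_1$. The doublet consists of physical states, and (A) follows.

*Winding of the phase:* A vector $\alpha\psi_0+\beta\psi_1$ is orthogonal to its image under $\Theta$ exactly when $\alpha^2+\beta^2=0$. By (7), $|1-i\zeta|>|1+i\zeta|$. The conditions in (B) thus select

$$
|+\rangle=e^{-i\gamma}\frac{\psi_0-i\psi_1}{\sqrt2},\qquad \gamma=\arg\langle{\Uparrow}|\psi_0\rangle+\arg(1-i\zeta),\qquad t=-\tfrac12(E_1-E_0)e^{-2i\gamma}. \tag{8}
$$

By (A), the projector on the doublet is real-analytic in $\mathbf h$. So is $|+\rangle$, since it can be constructed in the same way from any local analytic real orthonormal frame. Hence $t$ is real-analytic.

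For large $|\mathbf h|$ the Zeeman term dominates, as in the argument of [6]. The ground state is then unique. Uniformly in the direction of $\mathbf h$, it tends to the product of coherent states along the vectors $G_j\mathbf h$, whose azimuths we call $\vartheta_j$. Therefore

$$
u\equiv\langle{\Downarrow}|\psi_0\rangle\langle\psi_0|{\Uparrow}\rangle\;\longrightarrow\;2^{-N}\exp\Big(2i\sum_js_j\vartheta_j\Big).
$$

Each $\vartheta_j$ winds $\operatorname{sgn}\det G_j$ times, so $u$ has the winding number (2).

Because $\psi_0$ is real, $u=\langle\psi_0|{\Uparrow}\rangle^2$. By (8), $-t/u$ has argument $-2\arg(1-i\zeta)$. This lies strictly between $-\pi$ and $\pi$, since $\operatorname{Re}(1-i\zeta)>0$. Thus $t$ and $u$ wind equally, which proves (B).

*Zeros on the hard axis:* When the barrier is weak, the count can be sharpened. Start from an easy-plane cluster with hard axis $x$,

$$
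\mathcal H_0=-\sum_{k<l}\left[J_{kl}(S_k^zS_l^z+S_k^yS_l^y)+J^x_{kl}S_k^xS_l^x\right]-\sum_kb_kS_k^x,\qquad |J^x_{kl}|\le J_{kl}.
$$

Call the pairs with $J_{kl}>0$ bonds. In this section we assume only that the bonds connect all constituents, and that one of the following holds:

1. At least one bond has $|J^x_{kl}|<J_{kl}$.
2. $\mathcal H_0$ is a rotated bipartite Heisenberg antiferromagnet with $S_A=S_B$. That is, all bonds join the two sublattices, $J^x_{kl}=-J_{kl}$, and $b_k=0$.

**(C)** Let $V$ be any Hermitian barrier term that commutes with the rotation by $\pi$ about $x$. For all sufficiently small $\epsilon$, the ground state of $\mathcal H_0+\epsilon V-hS^x_{\rm tot}$ is degenerate at exactly $2S$ values of $h$. At each of them two levels cross linearly.

Label basis states by the set $B$ of constituents pointing along $-x$. These states are the monomials of the chart $p=0$. Then

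$$
(\mathcal H_0\psi)(B)=U(B)\psi(B)-\tfrac12\sum_{a\in B,\ b\notin B}J_{ab}\,\psi(B-a+b),
$$

where $U(B)=\text{const}+\sum_{k\in B}\mu_k-\sum_{k<l\in B}J^x_{kl}$ for some real $\mu_k$. By the Perron–Frobenius theorem, each sector $|B|=M$ has a unique ground state, which is positive and, by uniqueness, physical. We denote all of these states by $\psi$, and their energies by $\mathcal E_M$. The essential point is

$$
\mathcal E_{M-1}+\mathcal E_{M+1}>2\mathcal E_M,\qquad 0<M<N. \tag{9}
$$

Weak convexity of XXZ sector energies was proved by Jiang and by Wei [15]. We first recover it in the form needed here, and then exclude equality.

The polynomial $P_\tau=e^{-\tau\mathcal H_0}\prod_k(1+x_k)$ is stable and has positive coefficients $P_\tau(B)$. Such polynomials, and their derivatives, are log-concave on the positive orthant [16]. Let $|A|=M-1$, and abbreviate $A\cup\{k\}$ by $Ak$. Log-concavity of $\prod_{a\in A}\partial_aP_\tau$ at the origin says that for every real $v$,

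$$
\Big(\sum_kv_kP_\tau(Ak)\Big)^2\ge P_\tau(A)\sum_{k\ne l}v_kv_lP_\tau(Akl).
$$

Here and below, $k,l\notin A$. Letting $\tau\to\infty$ with all $v_k=1$ gives the weak form of (9).

Suppose that equality holds. By adding a uniform field we may make the three energies equal. The same limit then gives a $\kappa>0$ such that, for all $A$ and $v$,

$$
R_A(v)\equiv\Big(\sum_kv_k\psi(Ak)\Big)^2-\kappa\,\psi(A)\sum_{k\ne l}v_kv_l\psi(Akl)\ge0. \tag{10}
$$

This fails for large $\kappa$, so we can take the largest $\kappa$ for which it holds. By completing the square in $y$, (10) says that each quadratic form

$$
Q_A(v,y)=\sum_{k\ne l}v_kv_l\psi(Akl)+2y\sum_kv_k\psi(Ak)+\kappa y^2\psi(A)
$$

has exactly one positive eigenvalue.

Some $R_A$ has a kernel vector with $\sum_kv_k\psi(Ak)\ne0$. Otherwise every kernel vector would remain in the kernel as $\kappa$ varies, and $\kappa$ could be increased. After rescaling, this gives a kernel vector $(v,1)$ of $Q_A$:

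$$
\psi(Ak)+\sum_{l\ne k}v_l\psi(Akl)=0\ \ \text{for all }k\notin A,\qquad \kappa\psi(A)+\sum_kv_k\psi(Ak)=0. \tag{11}
$$

In the identity $Q_A(v,1)=0$, replace every $\psi(B)$ by $(\mathcal H_0\psi)(B)$. This is allowed because the three energies agree. Three kinds of terms arise:

- The parts of $U$ that are constant or additive in $k,l$ cancel by (11), leaving only the $J^x_{kl}$ terms.
- Hops of $k$ or $l$ give $-\sum_{k\ne b}J_{kb}v_k\big[\psi(Ab)+\sum_{l\ne k,b}v_l\psi(Abl)\big]$, which equals $\sum_{k\ne b}J_{kb}v_k^2\psi(Akb)$ by (11).
- Hops out of $A$ assemble into the forms $Q_{A'}$, with $A'=A-a+b$.

The result is

$$
\sum_{k<l}\psi(Akl)\left[J_{kl}(v_k^2+v_l^2)-2J^x_{kl}v_kv_l\right]=\tfrac12\sum_{a\in A,\ b\notin A}J_{ab}\,Q_{A'}(v',1), \tag{12}
$$

where $v'$ is $v$ with the entry $b$ deleted and the entry $v'_a=0$ added.

Every term on the left of (12) is nonnegative. On the right, the coordinate vector $e_a$ is null for $Q_{A'}$ but is not in its kernel. It is $Q_{A'}$-orthogonal to $(v',1)$, by the first equation of (11) with $k=b$. For a form with one positive eigenvalue this implies $Q_{A'}(v',1)\le0$. Equality holds only if $(v',1)$ differs from a kernel vector by a multiple of $e_a$.

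All terms in (12) therefore vanish, and each neighboring $Q_{A'}$ also has a kernel vector with $y=1$. Hops along bonds connect all sets of size $M-1$, so the same conclusions hold for every such $A$.

Choose $A$ so that its complement, which has at least two elements, is connected by bonds.

In case 1, choose the complement to contain a bond with $|J^x|<J$. The vanishing of the left side of (12) gives $v=0$ at the ends of that bond, and $|v_k|=|v_l|$ along every bond of the complement. So $v=0$, contradicting the second equation of (11).

In case 2, we get $v_k=c\,\varepsilon_k$, where $\varepsilon_k=\pm1$ labels the sublattice. By spin reversal we may take $M\le S$. The Lieb–Mattis theorem [17] then says that the ground state of sector $M$ has total spin $S-M$ in the unrotated frame. It is annihilated by the total raising operator, so $\sum_k\varepsilon_k\psi(Ak)=0$. This again contradicts (11), and (9) is proved.

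By (9), at $\epsilon=0$ the ground state is degenerate precisely at the $2S$ distinct fields $h_M=\mathcal E_M-\mathcal E_{M+1}$. At each, two states of opposite parity under the $\pi$ rotation cross, with slopes differing by one. Each is nondegenerate within its parity class, so its energy is analytic in $(h,\epsilon)$. Exactly one linear crossing therefore survives in a small interval around $h_M$. Outside these intervals the unperturbed gap has a positive lower bound, and no crossing appears for small $\epsilon$. This proves (C).

The restriction to a weak barrier cannot be dropped in general. Take four spins $\frac12$, with Pauli matrices $\sigma_k$, and

$$
\mathcal H=-\tfrac12\sum_{k<l}\sigma_k^z\sigma_l^z-\lambda(\sigma_1^y\sigma_2^y+\sigma_3^y\sigma_4^y)-\eta\sum_k\sigma_k^x,\qquad\lambda>0 .
$$

Reversing one, two or three spins costs energy $3$, $4$ or $3$. Summing over the orders in which the spins flip, as in [9], gives the effective off-diagonal element

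$$
-\left(\tfrac23\eta^4-\tfrac{10}9\lambda\eta^2+\tfrac12\lambda^2\right)+o\big((\eta^2+\lambda)^2\big).
$$

The bracket is positive definite in $(\eta^2,\lambda)$, because $100/81<4/3$. So there is no crossing when $\eta$ and $\lambda$ are both small. For $|\eta|$ bounded away from zero, the model with $\lambda=0$ has a uniformly positive gap, by the Perron–Frobenius theorem and the dominance of the field at large $|\eta|$.

For small $\lambda$ this cluster thus has *no* zero on its hard axis, although $w=4$. The geometry-independent count suggested in [9] holds for ferromagnets as the winding number (2). With bond-dependent couplings it can fail on the axis.

We turn to the two settings considered in [1].

*Cluster with an $m$-fold axis:* Take $G_j=1$ and write $h=h_x+ih_y$ and $\omega=e^{2\pi i/m}$. Suppose that $T\mathcal H(h)T^{-1}=\mathcal H(\omega h)$, where $T$ combines a permutation of the sites with $e^{-2\pi iS^z_{\rm tot}/m}$.

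The operator $T$ commutes with $\Theta$. By the uniqueness in (B), the states $|\pm\rangle$ at field $\omega h$ are $e^{\pm2\pi iS/m}T|\pm\rangle$. Hence

$$
t(\omega h)=\omega^{2S}\,t(h).
$$

At $h=0$ this is the selection rule of [1,18]: tunneling vanishes unless $m$ divides $2S$. The rule is the sum rule (2) taken modulo $m$, since zeros away from the origin come in sets of $m$.

The full integer says more. If $t(0)\ne0$, there are at least $m$ nonzero fields at which tunneling vanishes. If disorder destroys the $m$-fold symmetry but preserves our hypotheses, the zeros move and their total index remains $2S$.

*Weathervane loops of the kagome lattice:* As in [1], consider a loop of $L$ spins $s$, with $L$ even and the surrounding spins frozen. Take $x$ along the frozen neighbors and $y$ normal to the plane of the spins. A quantum version of that model is

$$
\mathcal H=\sum_{j=1}^L\left[J\,\mathbf S_j\cdot\mathbf S_{j+1}+\delta\,(S_j^zS_{j+1}^z-S_j^yS_{j+1}^y)\right]-h\sum_jS_j^x .
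$$

The neighbors supply $h=-2sJ$. On the classical weathervane path, $\delta=2J_b/3s^2$ reproduces the coplanarity barrier $J_b$ of [1].

After alternate spins are rotated by $\pi$ about $x$, each bond has easy-axis coupling $J+\delta$ and $K=\mathrm{diag}(-J,J-\delta)$. It is strict for every $\delta>0$. So (A) and (B) hold for all $L$, $s$ and barrier heights. In the plane spanned by $h$ and a field along $y$ that is staggered in the original frame, the amplitude has winding number $2sL$. For small $\delta$, (C) gives exactly $2sL$ values of $h$ at which the loop cannot tunnel, for integer as well as half-odd-integer $s$.

These values need not include $h=-2sJ$. For $L=6$ and $s=\frac12$, the lowest levels of the Heisenberg ring with total spin $0,1,2,3$ are, in units of $J$,

$$
-\tfrac12(2+\sqrt{13}),\qquad-\tfrac12(2+\sqrt5),\qquad-\tfrac12,\qquad\tfrac32 .
$$

As $\delta\to0$, the six zeros therefore approach $|h|/J=\frac12(\sqrt{13}-\sqrt5)$, $\frac12(1+\sqrt5)$ and $2$. The neighbors supply $|h|/J=1$. In this model the half-odd-integer cancellation of [1] is thus not exact at $s=\frac12$ and small $\delta$. Exact cancellation occurs at shifted fields.

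Several cases lie outside these results. Statements (A) and (B) do not cover anisotropies of higher than second order, and we have not treated the dynamics of the spins surrounding a kagome loop. The range of $\epsilon$ in (C) depends on the cluster. In particular, we have not proved that the uniform chain of [7] keeps all its zeros on the axis at every coupling.

To summarize, every connected easy-axis cluster of the form (1) has an isolated tunneling doublet and an exact tunneling amplitude with winding number (2). When that number is nonzero, complete destructive interference occurs at some transverse field, whether or not any symmetry relates the tunneling paths.

## References

[1] J. von Delft and C. L. Henley, Phys. Rev. Lett. **69**, 3236 (1992).

[2] D. Loss, D. P. DiVincenzo and G. Grinstein, Phys. Rev. Lett. **69**, 3232 (1992).

[3] A. Garg, Europhys. Lett. **22**, 205 (1993).

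[4] W. Wernsdorfer and R. Sessoli, Science **284**, 133 (1999); R. Toskovic *et al.*, Nat. Phys. **12**, 656 (2016).

[5] E. Keçecioğlu and A. Garg, Phys. Rev. B **63**, 064422 (2001).

[6] P. Bruno, Phys. Rev. Lett. **96**, 117208 (2006).

[7] G. Vionnet, B. Kumar and F. Mila, arXiv:1701.08057.

[8] N. Canosa, R. Mothe and R. Rossignoli, arXiv:1911.06114, and references therein.

[9] I. A. Maceira, F. Mila and M. Müller, arXiv:1912.09689.

[10] M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[11] B. Wong, S. Bravyi, D. Gosset and Y. Liu, arXiv:2602.03605.

[12] (a) S. Bravyi, D. Gosset, Y. Liu and B. Wong, arXiv:2607.14401; (b) C. Rayudu and J. Takahashi, arXiv:2607.10765.

[13] Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004), Theorem 6.1.

[14] M. Kummer, D. Plaumann and C. Vinzant, Math. Program. **153**, 223 (2015).

[15] W. Jiang, arXiv:2609.25037; D. Wei, arXiv:2609.26802.

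[16] A stable polynomial with nonnegative coefficients has a stable homogenization: J. Borcea, P. Brändén and T. M. Liggett, J. Amer. Math. Soc. **22**, 521 (2009), Theorem 4.5. The homogenization and its nonzero derivatives are log-concave on the positive orthant: P. Brändén and J. Huh, Ann. Math. **192**, 821 (2020), Proposition 2.2 and Theorem 2.30.

[17] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[18] M. N. Leuenberger and D. Loss, arXiv:cond-mat/0006075.
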